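# Local Resolution for Finite-Rank Gaussian Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

Finite-rank Gaussian process (GP) priors are usually made adaptive through priors on a resolution level and a bandwidth. We show that this fails when smoothness varies over the domain. A mixture of GP priors misses the minimax rate on inhomogeneous Besov classes by a power of $n$, unless the metric entropy of its hyperparameter set is nearly as large as the optimal rank. We then let the resolution vary in space. For a finite-rank GP with locally supported bases and a prior on the set of active basis functions, we prove an oracle inequality that holds at all points simultaneously, for every bounded regression function. It is valid in any dimension, for designs with an arbitrary density bounded above and below, and for non-Gaussian likelihoods. It gives the optimal adaptive rates pointwise and in supremum norm, the Besov rates in every $L^q$ norm up to logarithms, and locally adaptive credible bands. Finally, the single-site Gibbs sampler attains the same guarantees after an explicit polynomial number of steps, whether or not it has mixed.

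## 1 Introduction

An exact Gaussian process (GP) posterior for $n$ observations takes order $n^3$ operations, so large applications rely on approximations. Many of these are finite expansions in locally supported functions with correlated Gaussian coefficients. Examples are the stochastic partial differential equation (SPDE) construction (Lindgren et al., 2011) and interpolation on a grid (Maatouk and Bay, 2017).

A growing literature asks which statistical guarantees survive approximation. Contraction rates are known for inducing-variable methods (Nieman et al., 2022), Vecchia approximations (Szabó and Zhu, 2024) and banded approximations (Kassi et al., 2026). Our starting point is Kim, Bhattacharya and Pati (2025). They show that a prior on the grid size $N$ lets the SPDE and interpolation constructions keep the Hölder rates of their parent processes, up to logarithms.

These guarantees concern an averaged loss and a function that is equally smooth everywhere. Local bases, however, can be fine in one region and coarse in another, and one would like the data to decide where. A single GP prior cannot do this: on inhomogeneous Besov classes it is limited to the rate of linear estimators (Agapiou and Wang, 2024). Ročková and Rousseau (2024) showed that certain hierarchical GP priors also miss local rates.

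Positive results in local losses are scarce, because the usual testing and prior-mass arguments control only global distances. Adaptive supremum-norm rates are known for spike-and-slab priors in white noise (Hoffmann et al., 2015), in regression with nearly uniform designs (Yoo et al., 2017) and in density estimation (Naulet, 2022). They are also known for tree priors (Castillo and Ročková, 2021). The closest work is Ročková and Rousseau (2024), who obtain locally adaptive rates and bands for a univariate covariate. In regression, these results rely on exact or approximate orthogonality of the basis on the design. See also Agapiou et al. (2025) for Besov rates under heavy-tailed priors, and Pyeon et al. (2026) for adaptive triangulations in a global loss.

In this article we determine how rich a hierarchy must be to adapt locally, and we give one that does. Theorem 3.1 is a lower bound for all mixtures of centred GP priors in terms of the entropy of the hyperparameter set. It covers both priors of Kim et al. (2025).

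Our main result, Theorem 3.3, replaces the resolution $N$ by a random set of basis functions. With high posterior probability, the error at every point is within a constant of the best local bias–variance trade-off, and the expansion is nowhere finer than that trade-off requires. The design need not make the basis even approximately orthogonal. To our knowledge, this is the first locally adaptive posterior contraction theorem for multivariate regression with general designs, and the first for binary and count regression.

The proof uses only the conditional posterior of one coefficient given the others. These conditionals force each draw to satisfy a system of inequalities, and a deterministic weighted energy estimate converts the inequalities into pointwise bounds. A Gibbs sampler comes to respect the same conditionals in polynomial time, without having to mix. This yields a computational guarantee (Theorem 4.1) that does not use the signal-strength conditions found in mixing-time analyses such as Yang et al. (2016).

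Section 2 defines the priors. Section 3 states the lower bound, the oracle inequality and its consequences. Section 4 treats computation, and Section 5 is a discussion. All proofs are in the appendices.

## 2 Finite-rank Gaussian processes with global and local resolution

Our basic model is

$$y_i=f^*(x_i)+\epsilon_i,\qquad \epsilon_i\overset{iid}{\sim}N(0,\sigma^2),\tag{1}$$

with known $\sigma$ and fixed points $x_i\in\mathcal X=[0,1]^d$. Write $\|u\|_n^2=n^{-1}\sum_i u(x_i)^2$. Fix $\Gamma\ge1$. Throughout we assume:

**(X)** $\mathcal X$ splits into congruent cubes of side $\rho_n$, with $n\rho_n^d=o(\log^2n)$, each containing between $\Gamma^{-1}n\rho_n^d$ and $\Gamma n\rho_n^d$ design points.

For suitable $\Gamma$, this holds for regular grids. It also holds almost surely, for large $n$, for independent points from any density bounded away from zero and infinity. The density need not be continuous.

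The positive results allow a general log-likelihood $\sum_i l_i(f(x_i))$.

**(Y)** Each $l_i$ is twice continuously differentiable, with $\Gamma^{-1}\le-l_i''\le\Gamma$. The scores $\xi_i=l_i'(f^*(x_i))$ are independent and centred, and $E\exp(|\xi_i|/\Gamma)\le2$.

The Gaussian likelihood satisfies (Y), even if the true errors are only centred and sub-exponential.

### 2.1 Priors with global hyperparameters

A hierarchical GP prior draws $\theta$ from a hyperprior and then $f\mid\theta\sim\mathrm{GP}(0,K_\theta)$. In Kim et al. (2025), $\theta$ consists of the resolution $N$ and an inverse bandwidth $\kappa$. Let $K_\theta$ also denote the covariance matrix at the design points. Under (1), the posterior of $(f(x_i))_i$ given $\theta$ is Gaussian with mean $L_\theta y$, where

$$L_\theta=K_\theta(K_\theta+\sigma^2I)^{-1}.$$

### 2.2 A prior with local resolution

Let $(\psi_\lambda)$ be a tensor-product orthonormal basis of continuously differentiable wavelets on $\mathcal X$ with $m$ vanishing moments (Cohen et al., 1993). Write $|\lambda|\ge0$ for the level, with level $0$ holding the coarsest scaling functions. We use two standard properties.

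**(W1)** The space $V_j=\mathrm{span}\{\psi_\lambda:|\lambda|\le j\}$ contains the polynomials of degree below $m$. It has a second orthonormal basis $(\varphi_{jk})_k$, whose members are assigned level $j$.

**(W2)** A function $\chi_\mu$ of level $l$, of either type, is supported within distance $C2^{-l}$ of a centre $x_\mu\in\mathcal X$. It satisfies $\|\chi_\mu\|_\infty\le C2^{ld/2}$ and $\|\nabla\chi_\mu\|_\infty\le C2^{l(1+d/2)}$. There are of order $2^{ld}$ functions of level $l$, and a ball of radius $2^{-l}$ contains at most $C$ of their centres.

Choose $J$ with $2^{Jd}\le n/\log^2n$. Put $\Lambda=\{\lambda:|\lambda|\le J\}$ and $M=|\Lambda|\asymp2^{Jd}$. Let $Q$ be any positive definite $M\times M$ matrix with operator norm $\|Q\|\le\sqrt n$. For a constant $A$, the prior is

$$f=\sum_{\lambda\in S}w_\lambda\psi_\lambda,\qquad w_S\mid S\sim N(0,Q_{SS}^{-1}),\qquad \Pi(S)\propto n^{-A|S|}\det(2\pi Q_{SS}^{-1})^{1/2},\tag{2}$$

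where $S$ ranges over subsets of $\Lambda$. We set $w_\lambda=0$ off $S$ and call the indices in $S$ *active*.

Given $S$, this is a finite-rank GP with local bases and possibly dependent coefficients. A global resolution corresponds to $S=\{|\lambda|\le j\}$. For $Q$ one may take a rescaled Galerkin matrix of an SPDE operator. The choice $Q=I$ gives the classical spike-and-slab prior.

With respect to $\bigotimes_\lambda(\delta_0+\text{Lebesgue})$, the posterior has density proportional to $n^{-A|S|}e^{-U(w)}$, where

$$U(w)=-\sum_i l_i(f(x_i))+\tfrac12w^\top Qw.\tag{3}$$

Constants $c,C,D,A_0$ depend only on $d$, $\Gamma$ and the wavelets. In statements about a smoothness class, $c$ and $C$ may also depend on its parameters and on $\sigma$.

## 3 Theoretical properties

For $1\le p\le\infty$ and $\alpha>d/p$, put $\alpha'=\alpha+d/2-d/p$ and define

$$\mathcal B^\alpha_p(B)=\Big\{\sum_\lambda f_\lambda\psi_\lambda:\ \|(f_\lambda)_{|\lambda|=l}\|_p\le B2^{-l\alpha'}\text{ for all }l\Big\}.$$

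When the wavelets are smoother than $\alpha$, this is a ball of the Besov space $B^\alpha_{p,\infty}$. Its minimax rate in $L^2$ is $n^{-\alpha/(2\alpha+d)}$. For $p<2$, linear estimators attain only the slower rate $n^{-\alpha'/(2\alpha'+d)}$ (Donoho and Johnstone, 1998).

### 3.1 Posterior contraction under global hyperparameters

A hierarchical posterior mean is nonlinear in $y$, so the bound for linear estimators does not apply to it. The next theorem limits how much this nonlinearity can help.

**Theorem 3.1** (Lower bound for mixtures of GP priors). *Assume (1) and (X), and let $1\le p<2$, $\alpha>d/p$ and $B>0$. There is $c>0$ with the following property. Suppose $\{L_\theta:\theta\in\Theta_n\}$ is covered by at most $e^{s_n}$ operator-norm balls of radius $1/n$, where $s_n\to\infty$ and $s_n\le cn^{d/(2\alpha+d)}$. Put*

$$\varepsilon_n=\big(n^{\alpha'}s_n^{\alpha-\alpha'}\big)^{-1/(2\alpha'+d)}.$$

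*Then there are $f^*=f^*_n\in\mathcal B^\alpha_p(B)$ such that, with probability tending to one,*

$$\sup_{\theta\in\Theta_n}\Pi\big(\|f-f^*\|_n\le c\,\varepsilon_n\mid y,\theta\big)\le\tfrac12 .$$

The conclusion holds for all $\theta$ at once. It therefore applies to every hyperprior on $\Theta_n$ and to every empirical Bayes rule. The rate $\varepsilon_n$ reaches the minimax rate only when $s_n\asymp n^{d/(2\alpha+d)}$, which is the optimal rank.

**Corollary 3.2.** *Consider the interpolation prior in Theorem 3.4 of Kim et al. (2025), or their SPDE prior with any deterministic $\kappa_n\in[1,n]$ and any prior on $N$. For $p<2$, neither posterior contracts uniformly over $\mathcal B^\alpha_p(B)$ faster than $n^{-\alpha'/(2\alpha'+d)}$, up to a power of $\log n$.*

### 3.2 Posterior contraction under local resolution

Put $\tau_n=(A\log n/n)^{1/2}$. The bias of resolution $j$ near $x$ is

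$$b_j(x)=\inf_{g\in V_j}\ \sup_{z\in\mathcal X}\ \frac{|f^*(z)-g(z)|}{(1+2^j|z-x|)^{m+d}} .$$

The best local trade-off between bias and noise is

$$R(x)=\min_{0\le j\le J}\big\{b_j(x)+\tau_n2^{jd/2}\big\}.$$

The *oracle resolution* $j(x)$ is the least $j\le J$ with $b_j(x)\le\tau_n2^{jd/2}$, or $J$ if there is none. Let $\mathcal G$ be the set of $(S,w)$ such that, for every $x\in\mathcal X$,

1. $|f(x)-f^*(x)|\le C\,R(x)$;
2. every $\lambda\in S$ with $x\in\operatorname{supp}\psi_\lambda$ has $|\lambda|\le j(x)+D$.

**Theorem 3.3** (Local oracle inequality). *Assume (X) and (Y). There are constants $A_0,C,D$ such that, for the prior (2) with $A\ge A_0$, every $B>0$ and all sufficiently large $n$,*

$$\sup_{\|f^*\|_\infty\le B}E_{f^*}\,\Pi(\mathcal G^c\mid y)\le Cn^{-2}.$$

The constants do not depend on $A$, $B$, $J$ or $Q$. In particular, the choice $A=\log\log n$ requires no knowledge of $\Gamma$ and multiplies the noise term by only $(\log\log n)^{1/2}$.

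The proof shows first that a posterior draw has a small gradient in every coordinate. Its active coefficients are moreover large, with still smaller gradients. These conditions resemble those behind the Dantzig selector (Candès and Tao, 2007) and forward–backward selection (Zhang, 2011). We test them against an exponentially weighted copy of the error, a device going back to Combes and Thomas (1973). This bounds the error energy near $x$, but still permits narrow spikes. A pigeonhole argument over finer scales then excludes the spikes.

### 3.3 Rates and credible bands

In this subsection $A\ge A_0$ is fixed, $J$ is the largest admissible level, and $n$ is large. Corollaries 3.4–3.6 are deterministic consequences of membership in $\mathcal G$, and so hold simultaneously.

Say that $f^*$ has *exponent* $\alpha\in(0,m]$ at $x$ if some polynomial $p_x$ of degree below $m$ satisfies

$$|f^*(z)-p_x(z)|\le B|z-x|^\alpha\quad\text{for all }z\in\mathcal X.\tag{4}$$

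**Corollary 3.4** (Pointwise adaptation). *Fix $\alpha_0>0$. On $\mathcal G$, at every $x$ where $f^*$ has an exponent $\alpha(x)\in[\alpha_0,m]$,*

$$|f(x)-f^*(x)|\le C(\log n/n)^{\alpha(x)/(2\alpha(x)+d)}.$$

The logarithm is unavoidable for pointwise adaptation (Lepski, 1990). For constant $\alpha$ this is the minimax rate in supremum norm (Stone, 1982).

**Corollary 3.5** (Besov classes). *Let $f^*\in\mathcal B^\alpha_p(B)$, where $1\le p\le\infty$ and $\alpha>d/p$. On $\mathcal G$, for $1\le q\le\infty$,*

$$\|f-f^*\|_{L^q}\le C\Big(\frac{\log n}{n}\Big)^{s},\qquad s=\min\Big\{\frac{\alpha}{2\alpha+d},\ \frac{\alpha-d/p+d/q}{2(\alpha-d/p)+d}\Big\},$$

*with an extra factor $(\log n)^{1/q}$ when $qd=p(2\alpha+d)$. The same bound holds for the empirical $L^q$ norm. Moreover,*

$$|S|\le C(n/\log n)^{d/(2\alpha+d)}.$$

These rates are minimax when the second exponent is the smaller, and minimax up to logarithms otherwise (Donoho et al., 1996). The number of sets $S$ of the stated size has logarithm $O(n^{d/(2\alpha+d)}\log n)$. Thus the entropy requirement in Theorem 3.1 is sharp up to logarithms.

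Adaptive confidence bands require a restriction on $f^*$. We use local self-similarity, following Giné and Nickl (2010) and Patschkowski and Rohde (2019). Fix $\zeta\ge1$. Call $x$ *regular*, with exponent $\alpha(x)\in[\alpha_0,m]$, if the following two conditions hold.

- The function $f^*$ has exponent $\alpha(x)$ at every point within distance $1/\zeta$ of $x$.
- For every $j\ge\zeta$, some $\lambda$ with $j-\zeta\le|\lambda|\le j$ and $|x_\lambda-x|\le\zeta2^{-|\lambda|}$ has $|f^*_\lambda|\ge\zeta^{-1}2^{-|\lambda|(\alpha(x)+d/2)}$.

For a draw $(S,w)$, let $\hat\jmath(x)$ be the largest level of an active $\lambda$ with $|x_\lambda-x|\le\zeta2^{-|\lambda|}$, or $0$ if there is none.

**Corollary 3.6** (Credible bands). *There is $C'$, depending also on $\zeta$, $B$ and $\alpha_0$, such that for any draw in $\mathcal G$ the band*

$$f(x)\pm C'\tau_n2^{\hat\jmath(x)d/2}$$

*contains $f^*$ and every other member of $\mathcal G$ at all regular points. Its width there is of order $(\log n/n)^{\alpha(x)/(2\alpha(x)+d)}$.*

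Hence the band built from one posterior draw has both frequentist coverage and posterior probability tending to one on the regular set.

**Corollary 3.7** (Binary and count data). *Consider logistic or Poisson regression with continuous natural parameter $f^*$ and $\|f^*\|_\infty<B$. Condition the prior (2) on $\|f\|_\infty\le B$. Then $\Pi(\mathcal G\mid y)\to1$ in probability, with $\Gamma$ depending on $B$.*

## 4 Posterior computation for the local resolution

The posterior over $S$ may be multimodal, and we do not bound its mixing time. Instead we analyse the output of the plain Gibbs sampler directly.

**Algorithm 1** (Single-site Gibbs sampler).

1. Find $w^0$ with $U(w^0)\le\min U+M\log n$, and draw $w\sim N(w^0,n^{-1}I)$.
2. Draw $t$ uniformly from $\{0,\dots,T-1\}$, where $T=\lceil AM^2\log n\rceil$.
3. Repeat $t$ times: choose $\lambda\in\Lambda$ uniformly, and redraw $w_\lambda$ from its conditional posterior given the other coordinates.
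4. Return $w$.

**Theorem 4.1** (Guarantee without mixing). *Under the conditions of Theorem 3.3, the output of Algorithm 1 lies in $\mathcal G$ with probability at least $1-C/\log n$.*

The proof uses entropy dissipation, in the spirit of the locally stationary distributions of Liu et al. (2024).

Under (1) the updates are explicit. Let $\Phi=(\psi_\lambda(x_i))_{i,\lambda}$ and $P=Q+\sigma^{-2}\Phi^\top\Phi$, and put

$$\bar w_\lambda=P_{\lambda\lambda}^{-1}\Big\{\sigma^{-2}(\Phi^\top y)_\lambda-\sum_{\mu\ne\lambda}P_{\lambda\mu}w_\mu\Big\}.$$

The index $\lambda$ is active with odds $n^{-A}(2\pi/P_{\lambda\lambda})^{1/2}\exp(P_{\lambda\lambda}\bar w_\lambda^2/2)$. If it is active, then $w_\lambda\sim N(\bar w_\lambda,P_{\lambda\lambda}^{-1})$.

Suppose $Q_{\lambda\mu}=0$ whenever the two supports are disjoint, and count a basis evaluation as one operation. Then $P$ has $O(M\log n)$ nonzero entries and is formed in $O(n\log^2n)$ operations. Its condition number is bounded by Lemma A.1, so $O(\log n)$ conjugate gradient steps give $w^0$. An update costs $O(\log n)$ on average. For fixed $A$, the expected cost of the whole run is therefore

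$$O(n\log^2n+M^2\log^2n).$$

This is $o(n^2)$ for every admissible $J$. For $M\asymp\sqrt n$ it is $O(n\log^2n)$, and Corollary 3.5 then remains valid whenever $\alpha-d/p\ge d/2$.

## 5 Discussion

A prior on one resolution level suffices for functions of homogeneous smoothness. For inhomogeneous functions, no hyperparameter set of small entropy suffices, whatever the covariance family. Learning the resolution locally gives the oracle error at every point, a nearly optimal rank, and a sampler with the same guarantees. Dependence among the coefficients is allowed in (2), but the adaptation comes from the prior on $S$.

**Extensions and open problems.** Several limitations remain.

*Constants and range.* Adaptation is limited to smoothness at most $m$. The rate in $L^2$ carries a logarithmic factor. We have not optimized $A_0$ or $C'$, and we report no numerical experiments.

*Degenerate designs.* Assumption (X) excludes design densities that vanish or blow up. Adapting to them appears to require a basis that depends on the design.

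*Sampling.* Theorem 4.1 concerns the accuracy of the output. It does not assert that the output is close in law to the posterior.

## Appendix A. Auxiliary results

**Lemma A.1.** *Assume (X), and let $2^{jd}\le n/\log^2n$. For large $n$, every ball of radius $2^{-j}$ contains at most $Cn2^{-jd}$ design points, and*

$$c\|u\|_2\le\|u\|_n\le C\|u\|_2\qquad(u\in V_j).$$

*Proof.* We have $2^j\rho_n\to0$ uniformly in such $j$, which gives the count. Let $I$ range over the cubes in (X). Expanding $u$ in the $\varphi_{jk}$ and using (W2),

$$\sum_I|I|\sup_{z,z'\in I}|u(z)-u(z')|^2\le C(2^j\rho_n)^2\|u\|_2^2=o(\|u\|_2^2).$$

So $u$ is within $o(\|u\|_2)$, in both norms, of a function that is constant on each cube. For such a function the two norms are comparable by (X). ∎

By summing over shells, the count implies

$$n^{-1}\sum_iF(2^j|x_i-x|)\le C_F\,2^{-jd}\quad\text{whenever }0\le F(t)\le C(1+t)^{-d-1}.\tag{A.1}$$

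We also use Gaussian concentration and Talagrand's convex concentration inequality (Boucheron et al., 2013) in the following form. Let $F\ge0$ be a $1$-Lipschitz function of a standard Gaussian vector, or a convex $1$-Lipschitz function of independent random signs. Then, with universal constants,

$$\Pr\big(|F-(EF^2)^{1/2}|>t\big)\le Ce^{-ct^2}.\tag{A.2}$$

## Appendix B. Proof of Theorem 3.1

### B.1 Main proof

**A random truth.** Let $k=\lceil C_0s_n\rceil$, with $C_0$ large. Let $j$ be the largest integer with

$$2^{j(2\alpha'+d)}\le c_0\,n\,k^{1-2/p},$$

with $c_0$ small. By (W2), there are $c2^{jd}$ wavelets of level $j$ with disjoint supports. This number is at least $k$ when $s_n/n^{d/(2\alpha+d)}$ is small enough, because $2\alpha'/d+2/p=(2\alpha+d)/d$.

Keep $kG\asymp2^{jd}$ of these wavelets and divide them into $k$ groups of size $G$. Rescale each so that its vector $u_a$ of values at the design points has unit Euclidean norm. The vectors $u_a$ are orthonormal.

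From each group choose one function uniformly and give it a random sign, all independently. Let $f^*$ be $\sqrt G$ times their sum. By Lemma A.1, its $k$ nonzero wavelet coefficients are at most $C\sqrt{G/n}$ in absolute value. Their $\ell^p$ norm is at most

$$Ck^{1/p-1/2}2^{jd/2}n^{-1/2}\le C\sqrt{c_0}\,2^{-j\alpha'}.$$

Thus $f^*\in\mathcal B^\alpha_p(B)$ for small $c_0$. Also $kG/n\asymp\varepsilon_n^2$.

**One smoother.** Fix a symmetric matrix $0\preceq L\preceq I$. Identify $f^*$ with its vector of values, and put

$$F=|Ly-f^*|=|L\epsilon-(I-L)f^*|.$$

Since $|Lu_a|+|(I-L)u_a|\ge1$ for every $a$, one of two cases occurs.

*Case 1: at least half of the indices have $|Lu_a|\ge1/2$.* Then $\operatorname{tr}L^2\ge kG/8$. Given $f^*$, the function $F$ is $\sigma$-Lipschitz in $\epsilon/\sigma$, and $EF^2\ge\sigma^2kG/8$. By (A.2), $F\ge c\sqrt{kG}$ outside an event of probability $Ce^{-ck}$.

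*Case 2: at least half of the indices have $|(I-L)u_a|\ge1/2$.* By Hoeffding's inequality, at least $k/4$ of the chosen indices are of this kind, outside an event of probability $e^{-k/8}$. Condition on such a choice and on $\epsilon$. Then $F$ is a convex $\sqrt G$-Lipschitz function of the signs, and $EF^2\ge kG/16$. Again (A.2) gives $F\ge c\sqrt{kG}$ outside an event of probability $Ce^{-ck}$.

**All smoothers.** Pick one member of the family in each covering ball that meets it. The union bound $Ce^{s_n-ck}$ tends to zero for large $C_0$. Functions in $\mathcal B^\alpha_p(B)$ are uniformly bounded, so $|y|\le n$ with probability tending to one. On that event, passing to any other member of a ball changes $F$ by at most $2$. Hence

$$\inf_{\theta\in\Theta_n}\|L_\theta y-f^*\|_n\ge2c\,\varepsilon_n$$

with probability tending to one, after decreasing $c$. Since this holds on average over $f^*$, it holds for some deterministic sequence $f_n^*$.

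The conditional posterior is symmetric about $L_\theta y$. The ball of radius $c\varepsilon_n$ around $f^*$ is disjoint from its reflection through that point, so it has mass at most $1/2$. ∎

### B.2 Proof of Corollary 3.2

The resolvent identity gives $\|L_\theta-L_{\theta'}\|\le\sigma^{-2}n\max_{i,i'}|(K_\theta-K_{\theta'})_{ii'}|$.

For the interpolation prior, each covariance entry is a convex combination of values $\exp(-\kappa^2|u-u'|^2)$, with $u,u'$ grid vertices next to the two design points. It is therefore $C$-Lipschitz in $\kappa$ and within $C\kappa/N$ of the parent entry. So $\Theta_n=\{\kappa\le n^2,\ N\ge1\}$ admits $s_n=O(\log n)$.

Since $\operatorname{tr}K_\theta\le n$, all marginal likelihoods are within a factor $e^{Cn}$ of one another when $|y|^2\le Cn$. The prior mass of $\{\kappa>n^2\}$ is at most $e^{-cn^2}$, so its posterior mass tends to zero.

For the SPDE prior of order $\beta$, put $\nu=\beta-d/2>0$. Lemma B.5 and Corollary B.6 of Kim et al. (2025) expand the covariance in interpolated cosines. Their weights are comparable to the parent weights $\kappa^{2\nu}(\kappa^2+\pi^2|k|^2)^{-\beta}$, and agree with them up to a factor $1+O(1/N)$ for $|k|\le\sqrt N$. For these $k$, the interpolation error is $O(N^{-1/2})$. The remaining frequencies contribute $O(\kappa^{2\nu}N^{-\nu})$. Hence all $N\ge n^C$ fall in one covering ball, and again $s_n=O(\log n)$. Theorem 3.1 completes the proof. ∎

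## Appendix C. Proof of Theorem 3.3

### C.1 Technical lemmas

For weights $W_i\in[\Gamma^{-1},\Gamma]$, write $\langle u,v\rangle_W=n^{-1}\sum_iW_iu(x_i)v(x_i)$. By (Y), Lemma A.1 and $\|Q\|\le\sqrt n$,

$$cnI\preceq\nabla^2U\preceq CnI.\tag{C.1}$$

Call $w$ *stable at* $\lambda$ if one of the following holds:

- $w_\lambda=0$ and $|\partial_\lambda U(w)|\le C_1n\tau_n$;
- $|w_\lambda|\ge c_1\tau_n$ and $|\partial_\lambda U(w)|\le C_1A^{-1/2}n\tau_n$.

**Lemma C.1** (One coordinate). *There are $c_1,C_1$ such that, for $A\ge A_0$, every data set and every value of the other coordinates, the conditional posterior probability that $w$ is not stable at $\lambda$ is at most $Cn^{-4}$.*

*Proof.* View $U$ as a function of $t=w_\lambda$. Let $\hat t$ be its minimizer and put $\Delta=U(0)-U(\hat t)$. By (C.1), $\Delta\asymp n\hat t^{\,2}$ and $|U'(t)|\le Cn|t-\hat t|$. The conditional odds that $\lambda$ is active equal

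$$n^{-A}e^{\Delta}\int e^{-\{U(t)-U(\hat t)\}}\,dt\asymp n^{-A-1/2}e^{\Delta}.$$

Take $A\ge8$. If $\Delta\le(A/2)\log n$, the index is active with probability at most $Cn^{-4}$. If $\Delta\ge2A\log n$, it is inactive with probability at most $Cn^{-4}$. Given that it is active, (C.1) shows that $|t-\hat t|\le C(\log n/n)^{1/2}=CA^{-1/2}\tau_n$ outside an event of probability $Cn^{-4}$.

Exclude these events. If $\lambda$ is inactive, then $\Delta<2A\log n$. So $|\hat t|\le C\tau_n$ and $|U'(0)|\le Cn\tau_n$.

If $\lambda$ is active, then $|\hat t|\ge c\tau_n$. So $|t|\ge(c-CA^{-1/2})\tau_n\ge c\tau_n/2$ for large $A_0$, and $|U'(t)|\le CA^{-1/2}n\tau_n$. ∎

Next define the noise event

$$\mathcal E=\Big\{\max_{\lambda\in\Lambda}\Big|\sum_i\xi_i\psi_\lambda(x_i)\Big|\le C\sqrt{n\log n}\Big\}.$$

We have $\sum_i\psi_\lambda(x_i)^2\le Cn$ and $\|\psi_\lambda\|_\infty\le C\sqrt n/\log n$. Bernstein's inequality therefore gives $\Pr(\mathcal E^c)\le n^{-2}$ for large $C$.

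**Lemma C.2** (Residual inequalities). *On $\mathcal E$, let $w$ be stable at every $\lambda$, and put $e=f-f^*$. For large $n$ there are weights $W$ such that*

$$|\langle e,\psi_\lambda\rangle_W|\le C\tau_n\qquad(\lambda\in\Lambda),\tag{C.2}$$

$$|w_\lambda|\ge c_1\tau_n,\qquad|\langle e,\psi_\lambda\rangle_W|\le CA^{-1/2}|w_\lambda|\qquad(\lambda\in S).\tag{C.3}$$

*Moreover, $|\langle e,\varphi_{jk}\rangle_W|\le C\tau_n$ for all $j\le J$ and all $k$.*

*Proof.* By the mean value theorem, $l_i'(f(x_i))=\xi_i-W_ie(x_i)$ with $W_i\in[\Gamma^{-1},\Gamma]$. Thus

$$\partial_\lambda U(w)=n\langle e,\psi_\lambda\rangle_W-\sum_i\xi_i\psi_\lambda(x_i)+(Qw)_\lambda.\tag{C.4}$$

Multiply by $w_\lambda$, sum over $S$, and use $w^\top Qw\ge0$. This gives

$$\langle f-f^*,f\rangle_W\le C(M\log n/n)^{1/2}|w|\le C|w|.$$

By Lemma A.1, $|w|\le C(1+B)$. Hence $|(Qw)_\lambda|\le C(1+B)\sqrt n\le\sqrt{n\log n}$ for large $n$. Now (C.2) and (C.3) follow from (C.4) and stability.

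Finally, expand $\varphi_{jk}$ in the $\psi_\lambda$ with $|\lambda|\le j$. By (W2), at most $C$ coefficients at level $l$ are nonzero, and each is at most $C2^{-(j-l)d/2}$ in absolute value. Summing (C.2) over the levels proves the last claim. ∎

Fix $x\in\mathcal X$ and $j\le J$. Let $(\chi_\mu)$ be the orthonormal basis of $V_J$ formed by the $\varphi_{jk}$ and the $\psi_\lambda$ with $j<|\lambda|\le J$. Put

$$\omega(z)=\exp(-\gamma2^j|z-x|),\qquad\omega_\mu=\omega(x_\mu).$$

**Lemma C.3** (Weighted coercivity). *There is a constant $\gamma\in(0,1]$ with the following property. For $u=\sum_\mu u_\mu\chi_\mu$, put*

$$a^2=\sum_\mu\omega_\mu^2u_\mu^2,\qquad v=\sum_\mu\omega_\mu^2u_\mu\chi_\mu.$$

*Then, for all weights $W$,*

$$\langle u,v\rangle_W\ge ca^2,\qquad\|v/\omega\|_n\le Ca.$$

*Proof.* Let $\tilde u=\sum_\mu\omega_\mu u_\mu\chi_\mu$, so that $\|\tilde u\|_n\asymp a$ by Lemma A.1. We have

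$$\omega u-\tilde u=\sum_\mu\omega_\mu u_\mu\Big(\frac{\omega}{\omega_\mu}-1\Big)\chi_\mu,\qquad\frac v\omega-\tilde u=\sum_\mu\omega_\mu u_\mu\Big(\frac{\omega_\mu}{\omega}-1\Big)\chi_\mu.$$

On the support of a function $\chi_\mu$ of level $l$, both brackets are at most $C\gamma2^{j-l}$ in absolute value. Supports at one level have bounded overlap, and $\|\chi_\mu\|_n\le C$. So the level-$l$ part of either sum has empirical norm at most $C\gamma2^{j-l}a$.

Summing over $l\ge j$, both differences have norm at most $C\gamma a$. Therefore $\|v/\omega\|_n\le Ca$, and

$$\langle u,v\rangle_W=\langle\omega u,v/\omega\rangle_W\ge(c-C\gamma)a^2.$$

Now fix $\gamma$ small. ∎

### C.2 Main proof

By Lemma C.1 and a union bound, a posterior draw is stable at every $\lambda$ outside an event of probability $Cn^{-3}$. It suffices to prove the following deterministic statement.

**Proposition C.4.** *On $\mathcal E$, every $w$ that is stable at all $\lambda$ belongs to $\mathcal G$.*

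*Proof.* Fix $x$, and put $j=j(x)$ and $\eta=b_j(x)+\tau_n2^{jd/2}$. Choose $g\in V_j$ with

$$|f^*(z)-g(z)|\le\eta\,(1+2^j|z-x|)^{m+d}\quad\text{for all }z.\tag{C.5}$$

Let $u=f-g$, and take $a$ and $v$ from Lemma C.3. Since $g\in V_j$, we have $u_\lambda=w_\lambda$ for $|\lambda|>j$.

*Step 1: the energy near $x$.* By Lemma C.3,

$$ca^2\le\langle u,v\rangle_W=\langle e,v\rangle_W+\langle f^*-g,v\rangle_W.$$

By (C.5) and (A.1), the second term is at most $C\|\omega(f^*-g)\|_n\,a\le C\eta2^{-jd/2}a$.

In the first term, the functions $\varphi_{jk}$ contribute at most

$$C\tau_n\sum_k\omega_k^2|u_k|\le C\tau_n\Big(\sum_k\omega_k^2\Big)^{1/2}a\le C\tau_na,$$

by Lemma C.2 and (W2). Among the finer wavelets only the active ones contribute. By (C.3), their total is at most $CA^{-1/2}a^2$, which is absorbed in the left side when $A_0$ is large. Since $\tau_n\le\eta2^{-jd/2}$, we obtain

$$a\le C\eta2^{-jd/2}.\tag{C.6}$$

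Let $u^{(l)}$ be the level-$l$ part of $u$ in the basis $(\chi_\mu)$, and let $a_l^2$ be the corresponding part of $a^2$. Bounded overlap gives

$$|u^{(l)}(z)|\le C2^{ld/2}a_l/\omega(z).\tag{C.7}$$

*Step 2: no fine function is active at $x$.* Property 2 is trivial if $j+D\ge J$, so assume $j+D<J$. Then $b_j(x)\le\tau_n2^{jd/2}$. Hence $\eta\le2\tau_n2^{jd/2}$ and $a\le C\tau_n$.

For $r\in\{j+1,\dots,j+D\}$, let $\omega'$ be the weight at scale $r$, and put

$$u'=\sum_{|\lambda|>r}w_\lambda\psi_\lambda,\qquad v'=\sum_{|\lambda|>r}\omega_\lambda'^2w_\lambda\psi_\lambda,\qquad h_r^2=\sum_{|\lambda|>r}\omega_\lambda'^2w_\lambda^2.$$

Note that $u'=e+f^*-g-\sum_{l=j}^ru^{(l)}$. Apply Lemma C.3 at scale $r$. The test function $v'$ involves only active wavelets, so (C.3) gives $|\langle e,v'\rangle_W|\le CA^{-1/2}h_r^2$. Absorbing this term as before,

$$h_r\le C\|\omega'(f^*-g)\|_n+C\sum_{l=j}^r\|\omega'u^{(l)}\|_n.$$

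Since $r>j$, we have $\omega'(z)/\omega(z)\le\exp(-\gamma2^{r-1}|z-x|)$. Then (C.5), (C.7) and (A.1) give

$$h_r\le C2^{-(r-j)d/2}\tau_n+C\sum_{l=j}^r2^{-(r-l)d/2}a_l.$$

Young's convolution inequality yields

$$\sum_{r=j+1}^{j+D}h_r^2\le C(\tau_n^2+a^2)\le C\tau_n^2,$$

with $C$ independent of $D$. Thus $h_r\le C\tau_n/\sqrt D$ for some $r$.

If an active $\lambda$ with $|\lambda|>r$ had $x$ in its support, then $\omega'_\lambda\ge c$, and (C.3) would give $h_r\ge cc_1\tau_n$. This is impossible when the constant $D$ is large. Property 2 follows.

*Step 3: the error at $x$.* By Step 2, $u^{(l)}(x)=0$ for $l>j+D$. Since $\omega(x)=1$, (C.5)–(C.7) give

$$|f(x)-f^*(x)|\le\eta+C2^{(j+D)d/2}a\le C\eta.$$

It remains to show that $\eta\le CR(x)$. Note that $b_l(x)$ is nonincreasing in $l$.

If no level meets the inequality defining $j(x)$, then $\eta\le2b_J(x)\le2R(x)$. Otherwise $\eta\le2\tau_n2^{jd/2}$. In that case each term with $l\ge j$ in the definition of $R(x)$ is at least $\tau_n2^{jd/2}$. Each term with $l<j$ is at least $b_{j-1}(x)>\tau_n2^{(j-1)d/2}$. So $\eta\le2^{1+d/2}R(x)$, and property 1 follows. ∎

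### C.3 Proofs of the corollaries

*Proof of Corollary 3.4.* Taking $g=p_x$ gives $b_j(x)\le B2^{-j\alpha(x)}$. Choose $2^j\asymp\tau_n^{-2/(2\alpha(x)+d)}$, which satisfies $j\le J$ for large $n$. ∎

*Proof of Corollary 3.5.* We follow the passage from pointwise to global bounds in Lepski et al. (1997). Let $\upsilon$ be Lebesgue measure or the empirical measure. Taking for $g$ the projection of $f^*$ on $V_j$,

$$b_j(x)\le C\sum_{l>j}2^{ld/2}\max_{|\lambda|=l}\frac{|f^*_\lambda|}{(1+2^j|x_\lambda-x|)^{m+d}}.$$

Bound the maximum by the $\ell^p$ norm and use (A.1), or its Lebesgue analogue. Since $\alpha>d/p$, this gives

$$\|b_j\|_{L^p(\upsilon)}\le C2^{-j\alpha},\qquad\|b_j\|_\infty\le C2^{-j(\alpha-d/p)}.$$

Define $j_0$ and $j_1$ by $2^{j_0}\asymp\tau_n^{-2/(2\alpha+d)}$ and $2^{j_1}\asymp\tau_n^{-2/(2\alpha-2d/p+d)}$. With suitable constants, $j(x)\le j_1<J$ for all $x$, and so $R(x)\le2\tau_n2^{j(x)d/2}$. This settles $q=\infty$, and all claims when $p=\infty$.

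For finite $p$, Markov's inequality gives

$$\upsilon\{x:j(x)>j\}\le C\tau_n^{-p}2^{-jp(\alpha+d/2)}.\tag{C.8}$$

Hence, for finite $q$,

$$\int R^q\,d\upsilon\le C(\tau_n2^{j_0d/2})^q+C\tau_n^{q-p}\sum_{j=j_0}^{j_1}2^{j\{qd-p(2\alpha+d)\}/2}.$$

If $qd<p(2\alpha+d)$, the sum is dominated by its first term. If $qd>p(2\alpha+d)$, it is dominated by its last term. Under equality it has $O(\log n)$ equal terms. These three cases give the stated rates.

By property 2, the support of an active $\lambda$ of level $l$ lies in $\{x:j(x)\ge l-D\}$. Such supports have bounded overlap and volume at least $c2^{-ld}$. By (C.8), the number of active indices at level $l>j_0+D$ is at most $C2^{ld}\tau_n^{-p}2^{-lp(\alpha+d/2)}$. Since $p(\alpha+d/2)>d$, summing over $l$ and adding the coarser levels gives $|S|\le C2^{j_0d}$. ∎

*Proof of Corollary 3.6.* Let $x$ be regular with exponent $\alpha$, and let $2^{j^*}\asymp\tau_n^{-2/(2\alpha+d)}$. For $|z-x|\le1/\zeta$, we have $j(z)\le j^*+C$ and $|f(z)-f^*(z)|\le C2^{-j^*\alpha}$.

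Every $\lambda$ with $|x_\lambda-x|\le\zeta2^{-|\lambda|}$ and $|\lambda|$ above a constant is supported in this ball. Property 2 therefore gives $\hat\jmath(x)\le j^*+C$.

Next take the index $\lambda$ supplied by self-similarity at $j=j^*-D'$, where $D'$ is a constant. If it were inactive, then

$$\zeta^{-1}2^{-|\lambda|(\alpha+d/2)}\le|f^*_\lambda|=\Big|\int(f-f^*)\psi_\lambda\Big|\le C2^{-|\lambda|d/2}2^{-j^*\alpha}.$$

This fails once $2^{D'\alpha_0}>C\zeta$. Thus $\hat\jmath(x)\ge j^*-D'-\zeta$, and so $\tau_n2^{\hat\jmath(x)d/2}\asymp2^{-j^*\alpha}$. Every member of $\mathcal G$ is within $C2^{-j^*\alpha}$ of $f^*$ at $x$, which completes the proof. ∎

*Proof of Corollary 3.7.* Outside $[-B,B]$, replace each $l_i$ by its second-order Taylor polynomial at the nearer endpoint. The modified likelihood satisfies (Y), so Theorem 3.3 applies to the modified posterior.

Since $f^*$ is continuous, its projections on $V_j$ converge uniformly, and so $\sup_xR(x)\to0$. Thus $\mathcal G\subset\{\|f\|_\infty\le B\}$ for large $n$. The posterior in the corollary is the modified posterior conditioned on $\{\|f\|_\infty\le B\}$, so it gives $\mathcal G$ at least as much mass. ∎

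## Appendix D. Proof of Theorem 4.1

Condition on data in $\mathcal E$. Let $\pi$ be the posterior, and let $\mu_t$ be the law of the chain after $t$ updates. Let $\mathcal K_\lambda$ be the kernel that redraws coordinate $\lambda$.

**Initial entropy.** By (C.1), the normalizing constant $Z$ of the density $n^{-A|S|}e^{-U}$ satisfies

$$Z\le e^{-\min U}\big(1+Cn^{-A-1/2}\big)^M.$$

Also $E_{\mu_0}U\le U(w^0)+CM$. The law $\mu_0$ is carried by $\{S=\Lambda\}$, so

$$\mathrm{KL}(\mu_0\|\pi)=\frac M2\log\frac n{2\pi e}+AM\log n+E_{\mu_0}U+\log Z\le CAM\log n.$$

**Dissipation.** For any $\mu$, the chain rule gives

$$\mathrm{KL}(\mu\|\pi)=\mathrm{KL}(\mu\mathcal K_\lambda\|\pi)+\mathrm{KL}(\mu\|\mu\mathcal K_\lambda).$$

Average over $\lambda$ and use convexity of relative entropy:

$$\mathrm{KL}(\mu_{t+1}\|\pi)\le\mathrm{KL}(\mu_t\|\pi)-\frac1M\sum_\lambda\mathrm{KL}(\mu_t\|\mu_t\mathcal K_\lambda).$$

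Summing over $t$,

$$\frac1T\sum_{t<T}\sum_\lambda\mathrm{KL}(\mu_t\|\mu_t\mathcal K_\lambda)\le\frac{M\,\mathrm{KL}(\mu_0\|\pi)}T\le C.\tag{D.1}$$

**Stability of the output.** Let $B_\lambda$ be the event that $w$ is not stable at $\lambda$. Lemma C.1 holds for every value of the other coordinates, so $(\mu_t\mathcal K_\lambda)(B_\lambda)\le Cn^{-4}$. The Donsker–Varadhan inequality, with test function $(\log n)\mathbf 1_{B_\lambda}$, gives

$$\mu_t(B_\lambda)\le\frac{\mathrm{KL}(\mu_t\|\mu_t\mathcal K_\lambda)+Cn^{-3}}{\log n}.$$

Sum over $\lambda$, average over $t$, and use (D.1). The output is stable at every $\lambda$ outside an event of probability $C/\log n$. Proposition C.4 and the bound $\Pr(\mathcal E^c)\le n^{-2}$ complete the proof. ∎
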